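# The Sharp Trace-Norm Continuity of the Matrix Absolute Value and of Projections onto Quantum States

Claude

*Autonomous unpublished manuscript*

*Abstract*—The map $A\mapsto|A|$ is Lipschitz in the Schatten $p$-norms for $1<p<\infty$, but not in the operator norm or the trace norm. The order of its modulus of continuity is known in the operator norm. In the trace norm, the standard dimension-free estimate has been Kosaki's square-root inequality of 1984, and the true modulus has remained undetermined.

We show that on the trace-norm unit ball the modulus is $\frac2\pi\varepsilon\ln\ln\frac1\varepsilon+O(\varepsilon)$. The upper bound holds in every unitarily invariant norm and in the predual of every von Neumann algebra. It follows from a new inequality for anticommutators.

We also determine how stably a Hermitian $n\times n$ matrix can be turned into a density matrix. Over all continuous maps that fix the density matrices, the best trace-norm modulus is $\frac1\pi\varepsilon\ln\ln\min\{n,1/\varepsilon\}+O(\varepsilon)$. In particular, the best Lipschitz constant is $\frac1\pi\ln\ln n+O(1)$, whereas that of the usual projection grows like $\ln n$.

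## I. INTRODUCTION

The absolute value $|A|=(A^*A)^{1/2}$ and the positive part $A_+=(A+|A|)/2$ of a Hermitian matrix appear whenever positivity has to be enforced. A typical instance is the projection onto the density matrices. It is the waterfilling rule of multiantenna communications [1] and a standard way of turning a linear tomographic estimate into a quantum state [2], [3]. These maps are Lipschitz in the Frobenius norm [4]. The natural distance between quantum states, however, is the trace norm, and we ask how much a perturbation can be amplified in that norm.

The continuity of the absolute value has been studied for more than fifty years. In [5], Kato showed that the map is not Lipschitz in the operator norm, and bounded its modulus on the unit ball by $O(\varepsilon\ln\frac1\varepsilon)$. In [6], Aleksandrov and Peller proved that the exact order is $\varepsilon\ln\ln\frac1\varepsilon$. In [7], Davies showed that the map is Lipschitz in the Schatten $p$-norms for $1<p<\infty$, while its trace-norm constant on $n\times n$ matrices has order $\ln n$. The unitarily invariant norms that admit a Lipschitz estimate were characterized in [8]. In [9], a Lipschitz estimate was recovered for $p=1$ by measuring the output in the weak trace class.

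With the trace norm on both sides, the basic dimension-free estimate is

$$\big\||A|-|B|\big\|\le\big(2\|A+B\|\,\|A-B\|\big)^{1/2}.\tag{1}$$

Kosaki [10] proved it in the predual of any von Neumann algebra, and Bhatia [11] proved it for all unitarily invariant norms; see [12, Sec. 7.2] for a recent account. On the trace-norm unit ball, any Hölder exponent below one can be reached by combining [7] with Ricard's estimates for Mazur maps [13]. To our knowledge, the true modulus has not been identified.

We identify it here, including the leading constant. Write

$$\ell(s)\triangleq\ln\big(1+\ln(1+s)\big),\qquad s\ge0 .$$

We prove that, in every unitarily invariant norm, $\|A-B\|\le\varepsilon$ implies

$$\big\||A|-|B|\big\|\le\varepsilon\Big(\frac2\pi\,\ell\big(\|A\|/\varepsilon\big)+11\Big).\tag{2}$$

For the trace norm, (2) is optimal up to the additive constant. It replaces the square root in (1) by a double logarithm and extends the inequality of [6] to all these norms.

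It is then natural to ask whether some other way of producing a density matrix is Lipschitz, uniformly in the dimension. For probability vectors the answer is yes. For matrices we show that it is no, and we find the optimal modulus in every dimension and at every scale.

Section II formulates this second problem. Section III proves (2) and its sharpness. Section IV treats the waterfilling projection, Section V finds the optimal map, and Section VI concludes. Three proofs are placed in the appendices.

We write $\mathbb M_n$, $\mathbb H_n$ and $\mathscr D_n$ for the complex, Hermitian and density (positive semidefinite, unit trace) matrices of size $n$. The trace norm is $\|\cdot\|_1$, the operator norm is $\|\cdot\|_\infty$, and $\|\cdot\|$ is an arbitrary unitarily invariant norm. Recall that $\|XAY\|\le\|X\|_\infty\|A\|\|Y\|_\infty$ and $\|A\|=\|A^*\|=\||A|\|$. We put $A_-=(-A)_+$ and $H_K=\sum_{k\le K}1/k$. For a 1-Lipschitz function $f$, Lidskii's theorem [14] gives

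$$|\operatorname{Tr}f(X)-\operatorname{Tr}f(Y)|\le\|X-Y\|_1,\qquad X,Y\in\mathbb H_n.\tag{3}$$

We also use the following elementary fact, valid for $c\ge1$:

$$1+s'\le c(1+s)\quad\Longrightarrow\quad\ell(s')\le\ell(s)+\ln(1+\ln c).\tag{4}$$

## II. THE RETRACTION PROBLEM

A *retraction* is a continuous map $R:\mathbb H_n\to\mathscr D_n$ such that $R(\rho)=\rho$ for every $\rho\in\mathscr D_n$. Its modulus of continuity, and the best modulus over all retractions, are

$$\omega_R(\varepsilon)\triangleq\sup_{\|X-Y\|_1\le\varepsilon}\|R(X)-R(Y)\|_1,\qquad\Omega_n(\varepsilon)\triangleq\inf_R\omega_R(\varepsilon).$$

The standard example is the Frobenius projection onto $\mathscr D_n$. By [1, Lemma 14], it has the waterfilling form

$$W(X)=(X-\mu_XI)_+,\tag{5}$$

where the level $\mu_X\in\mathbb R$ is determined by $\operatorname{Tr}W(X)=1$. The problem is to find $\Omega_n(\varepsilon)$ and a retraction that attains it.

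*Remark 1 - Related works:* The theory of Lipschitz retractions goes back to Lindenstrauss [15], and Lipschitz maps into cones of ordered Banach spaces are discussed in [16]. For $\mathscr D_n$, the results of [7] and [10] applied to (5) give the upper bounds $O(\varepsilon\ln n)$ and $O(\sqrt\varepsilon)$ for $\varepsilon\le1$. The lower bounds in [5]-[7] concern one particular map and do not apply to the infimum $\Omega_n$.

## III. PROPERTIES OF THE ABSOLUTE VALUE MAPPING

In the operator norm, the eigenvalues of size below $\varepsilon$ can be moved at a cost of $\varepsilon$, after which only $\ln(1/\varepsilon)$ dyadic scales remain. In the trace norm the same step can cost $n\varepsilon$. We therefore shift the spectrum by a matrix adapted to the perturbation, instead of a multiple of the identity.

### A. Intermediate definitions and results

Given positive definite $a,b\in\mathbb M_n$, let

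$$\Delta T\triangleq(\ln a)T-T(\ln b).$$

This operator is self-adjoint for the Frobenius inner product. In eigenbases of $a$ and $b$, the operator $f(\Delta)$ multiplies the entry $(i,j)$ by $f(\ln(a_i/b_j))$. For $L>0$, define

$$\sigma(u)\triangleq\frac{e^u}{1+e^u},\qquad\sigma_L(u)\triangleq\frac1L\int_L^{2L}\sigma(u-v)\,dv,\qquad\kappa(L)\triangleq\frac{\ln(1+L)+7/2}{\pi}.$$

*Lemma 1:* For all $x,y,T\in\mathbb M_n$,

$$\sigma(\Delta)(ax+xb)=ax,\tag{6}$$

$$\|(\sigma-\sigma_L)(\Delta)T\|\le\kappa(L)\|T\|,\tag{7}$$

$$\|\sigma_L(\Delta)(a^{1/2}yb^{1/2})\|\le\tfrac12e^{-L/2}\|ay\|,\tag{8}$$

$$\|\sigma_L(\Delta)T\|\le e^{-L}\|a\|_\infty\|b^{-1}\|_\infty\|T\|.\tag{9}$$

*Proof:* See Appendix A. ∎

The Fourier method behind (7), including the subtraction of a ramp on $[L,2L]$, is that of [6, Sec. 3]. We carry it out with the coefficient $1/\pi$ in place of $2/\pi$.

### B. An anticommutator inequality

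The next lemma is the main tool of the paper. Bounds on $xd^{1+\alpha}$, $\alpha>0$, in terms of $dx+xd$ were obtained by Ricard [17]. Here there is no extra power, and the same norm appears on both sides.

*Lemma 2:* Let $a,b\succeq0$, $\|x\|_\infty\le1$ and $\|ax+xb\|\le\varepsilon$, with $\varepsilon>0$. Then

$$\|ax\|\le\varepsilon\Big(\frac1\pi\,\ell\big(\|a\|/\varepsilon\big)+5\Big).\tag{10}$$

*Proof:* We may assume $a,b\succ0$. Indeed, one can replace $a,b,\varepsilon$ by $a+tI$, $b+tI$, $\varepsilon+2t\|I\|$ and let $t\downarrow0$. Set

$$w\triangleq1+\ln(1+\|a\|/\varepsilon),\qquad\eta\triangleq\frac1{4w},\qquad\gamma\triangleq\frac1{1-2\eta}\le1+\frac1w\le2 .$$

Note that $\ln w=\ell(\|a\|/\varepsilon)$.

*Step 1:* We enlarge $a$ and $b$ until they dominate their own anticommutator. Define

$$T_0\triangleq ax+xb,\qquad T_{j+1}\triangleq\eta\big(|T_j^*|\,x+x\,|T_j|\big).$$

Then $\|T_j\|\le(2\eta)^j\varepsilon$. Hence the series

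$$S\triangleq\sum_{j\ge0}T_j,\qquad p\triangleq\sum_{j\ge0}|T_j^*|,\qquad q\triangleq\sum_{j\ge0}|T_j|$$

converge, and each sum has norm at most $\gamma\varepsilon$. With $\tilde a\triangleq a+\eta p$ and $\tilde b\triangleq b+\eta q$, the recursion gives

$$\tilde ax+x\tilde b=S.\tag{11}$$

By the polar decomposition, $\begin{pmatrix}|T_j^*|&T_j\\T_j^*&|T_j|\end{pmatrix}\succeq0$ for each $j$. Summing over $j$, we get $\begin{pmatrix}\tilde a&\eta S\\\eta S^*&\tilde b\end{pmatrix}\succeq0$. Therefore

$$S=\eta^{-1}\tilde a^{1/2}\,y\,\tilde b^{1/2}\quad\text{with}\quad\|y\|_\infty\le1.\tag{12}$$

*Step 2:* Apply Lemma 1 to the pair $\tilde a,\tilde b$, with $L=4w$. By (6) and (11),

$$\tilde ax=(\sigma-\sigma_L)(\Delta)S+\sigma_L(\Delta)S.$$

Using (7) for the first term and (8), (12) for the second,

$$\|ax\|\le\eta\|px\|+\|\tilde ax\|\le\frac\varepsilon2+\gamma\kappa(4w)\,\varepsilon+\frac{e^{-2w}}{2\eta}\|\tilde a\|.$$

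We have $\|\tilde a\|\le\|a\|+\varepsilon=\varepsilon e^{w-1}$ and $1/\eta\le4e^{w-1}$. So the last term is at most $2e^{-2}\varepsilon<0.3\,\varepsilon$. Since $1+4w\le5w$ and $(\ln w)/w\le1/e$,

$$\gamma\kappa(4w)\le\frac{\ln w+1/e+2\ln5+7}{\pi}\le\frac{\ln w}\pi+3.4 .$$

Adding the three terms gives (10). ∎

### C. The dimension-free modulus of continuity

*Theorem 3 (Continuity of $|\cdot|$ and $(\cdot)_+$):* Let $A,B\in\mathbb M_n$ satisfy $\|A-B\|\le\varepsilon$, with $\varepsilon>0$. Then (2) holds. If $A$ and $B$ are Hermitian, then also

$$\|A_+-B_+\|\le\varepsilon\Big(\frac1\pi\,\ell\Big(\frac{\|A_+\|+\|B_+\|}\varepsilon\Big)+6\Big).\tag{13}$$

*Proof:* Let $E\triangleq A-B$. Write $A=U|A|$ and $B=V|B|$ with $U,V$ unitary. Then

$$|A|\,U^*V=|B|+E^*V,\qquad U^*V\,|B|=|A|-U^*E.$$

Hence the contraction $x\triangleq(U^*V-I)/2$ satisfies

$$|A|x+x|B|=\tfrac12(E^*V-U^*E),\qquad|A|-|B|=E^*V-2|A|x.$$

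The first identity shows that Lemma 2 applies with $a=|A|$ and $b=|B|$. The second then gives (2).

Now let $A,B$ be Hermitian. Let $P,Q$ be the projections onto the ranges of $A_+,B_+$, and put $P'=I-P$ and $Q'=I-Q$. Then

$$A_+-B_+=PEQ+(A_+Q'-P'B_+).\tag{14}$$

Extend $\|\cdot\|$ to a unitarily invariant norm on $\mathbb M_{2n}$ by applying it to the $n$ largest singular values. Set

$$a\triangleq A_+\oplus B_+,\qquad b\triangleq B_-\oplus A_-,\qquad x\triangleq PQ'\oplus QP'.$$

Direct multiplication gives

$$ax=A_+Q'\oplus B_+P',\qquad ax+xb=PEQ'\oplus(-QEP').$$

For any $F,G$, the summands of $PFQ'\pm P'GQ$ have orthogonal ranges, and so do their adjoints. This matrix therefore has the same nonzero singular values as $PFQ'\oplus(P'GQ)^*$. It follows that $\|ax\|=\|A_+Q'-P'B_+\|$ and

$$\|ax+xb\|=\|PEQ'+P'EQ\|=\tfrac12\|E-(P-P')E(Q-Q')\|\le\varepsilon .$$

Since $\|a\|\le\|A_+\|+\|B_+\|$, Lemma 2 and (14) yield (13). ∎

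The bound (13) does not involve the negative parts, which is essential in Sections IV and V. The bound (2) also holds in the full setting of Kosaki's theorem.

*Corollary 4:* Let $\varphi,\psi$ be normal functionals on a von Neumann algebra, with $\|\varphi-\psi\|\le\varepsilon$ in the predual norm. Then

$$\big\||\varphi|-|\psi|\big\|\le\varepsilon\Big(\frac2\pi\,\ell\big(\|\varphi\|/\varepsilon\big)+11\Big).$$

*Proof:* See Appendix B. ∎

### D. Sharpness in the trace norm

All our lower bounds come from one small rotation. Geometrically spaced eigenvalues and the Hilbert matrix are the classical tools here [5]-[7]. The version below allows arbitrary nonnegative values $r_k$ and errors $g_k$, as Section V requires.

*Lemma 5:* Let $K\ge1$, $\varepsilon>0$ and $a_k\triangleq2^{k-1}\varepsilon$ for $1\le k\le K$. Let $X\in\mathbb H_n$ have orthonormal eigenvectors $e_k,f_k$ with $Xe_k=a_ke_k$ and $Xf_k=-a_kf_k$. Then there is a unitary $U$ with $\|UXU^*-X\|_1\le\varepsilon$ and the following property. If $G\in\mathbb H_n$ satisfies $Ge_k=(a_k+g_k)e_k$ and $Gf_k=r_kf_k$ with $r_k\ge0$, then

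$$\Big(1+\frac1K\Big)\|UGU^*-G\|_1+\frac1K\max_k|g_k|\ \ge\ \frac{H_K-6}{\pi}\,\varepsilon.\tag{15}$$

*Proof:* See Appendix C. ∎

Take $Y=UXU^*$ and $G=X_+$, so that $g_k=r_k=0$. Since $H_K\le K$, (15) gives

$$\|X_+-Y_+\|_1\ge\frac{H_K-7}\pi\,\varepsilon.\tag{16}$$

*Theorem 6:* For all $M,\varepsilon>0$, there are Hermitian matrices $X,Y$ with $\|X\|_1=\|Y\|_1\le M$, $\|X-Y\|_1\le\varepsilon$ and

$$\big\||X|-|Y|\big\|_1\ge\varepsilon\Big(\frac2\pi\,\ell(M/\varepsilon)-7\Big).$$

*Proof:* If $M<4\varepsilon$, the right side is negative. Otherwise choose $K\ge1$ with $2^{K+1}\le M/\varepsilon<2^{K+2}$. Then

$$\ell(M/\varepsilon)\le\ln\big(1+(K+3)\ln2\big)\le\ln(2K+2)\le H_K+1.$$

Let $X$ have exactly the $2K$ eigenvalues $\pm a_k$, so that $\|X\|_1<2^{K+1}\varepsilon\le M$. Apply (16) and the identity $|X|-|Y|=2(X_+-Y_+)-(X-Y)$. ∎

Theorems 3 and 6 show that the modulus of $|\cdot|$ on the trace-norm unit ball, taken over all dimensions, is $\frac2\pi\varepsilon\,\ell(1/\varepsilon)+O(\varepsilon)$.

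## IV. STABILITY OF THE WATERFILLING PROJECTION

*Theorem 7:* For every $n$ and every $\varepsilon>0$,

$$\omega_W(\varepsilon)\le\varepsilon\Big(\frac1\pi\,\ell(1/\varepsilon)+8\Big).$$

*Proof:* Let $\|X-Y\|_1\le\varepsilon$, and put $A\triangleq X-\mu_XI$ and $B\triangleq Y-\mu_XI$. Then $A_+=W(X)$, and $|\operatorname{Tr}B_+-1|\le\varepsilon$ by (3). The matrix $B_+-W(Y)$ is semidefinite, because its two terms are truncations of $Y$ at two levels. Its trace norm is therefore $|\operatorname{Tr}B_+-1|\le\varepsilon$. By (13),

$$\|W(X)-W(Y)\|_1\le\varepsilon\Big(\frac1\pi\,\ell\Big(\frac{2+\varepsilon}\varepsilon\Big)+7\Big).$$

The claim follows from (4) with $c=2$. ∎

*Remark 2 - Fixed dimension:* The Lipschitz constant of $W$ inherits the logarithm found in [7]. For $n\ge3$, take $K=\lfloor(n-1)/2\rfloor$ and $\varepsilon\le2^{-K}$ in Lemma 5. Give $X$ one further nonnegative eigenvalue so that $\operatorname{Tr}X_+=1$, and let any remaining eigenvalue be zero. Then $W(X)=X_+$ and $W(Y)=Y_+$. By (16), the constant is at least $(\ln n-8)/\pi$. The next section shows that another retraction does much better.

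## V. OPTIMAL RETRACTIONS

*Theorem 8 (Optimal modulus of a retraction):* For every $n$ and every $\varepsilon>0$,

$$\frac1\pi\,\ell\big(\min\{n,1/\varepsilon\}\big)-3\ \le\ \frac{\Omega_n(\varepsilon)}\varepsilon\ \le\ \frac1\pi\,\ell\big(\min\{n,1/\varepsilon\}\big)+10.\tag{17}$$

The single retraction $R_n$ defined in (21) satisfies the upper bound for all $\varepsilon$. In particular, the smallest trace-norm Lipschitz constant of a retraction onto $\mathscr D_n$ is $\frac1\pi\ell(n)+O(1)$.

The last assertion follows from the first two, with $\varepsilon=1/n$ in the lower bound. We prove the two bounds in turn.

### A. A smoothed projection

We use the smoothing of the positive part that is standard in complementarity problems [18], [19]:

$$\psi_\delta(t)\triangleq\tfrac12\big(t+\sqrt{t^2+4\delta^2}\big).$$

Both $\partial\psi_\delta/\partial t$ and $\partial\psi_\delta/\partial\delta$ lie in $[0,1]$, and $\psi_0(t)=t_+$. We choose the smoothing scale from the matrix itself:

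$$\delta(X)\triangleq\frac1n\operatorname{Tr}X_-,\qquad C(X)\triangleq\psi_{\delta(X)}(X).$$

Thus $C(X)\succeq0$, and $C(X)=X$ whenever $X\succeq0$.

*Lemma 9:* Let $X,Y\in\mathbb H_n$ and $E\triangleq X-Y$. Then

$$\|C(X)-C(Y)\|\le\Big(\frac1\pi\ell(n)+5\Big)\|E\|,\qquad|\operatorname{Tr}C(X)-\operatorname{Tr}C(Y)|\le2\|E\|_1.\tag{18}$$

If $\|E\|_1\le\varepsilon$ and $\nu\triangleq\max\{1,\operatorname{Tr}C(X),\operatorname{Tr}C(Y)\}$, then also

$$\|C(X)-C(Y)\|_1\le\varepsilon\Big(\frac1\pi\ell(1/\varepsilon)+\frac\nu\pi+7\Big).\tag{19}$$

*Proof:* By symmetry, assume $\delta\triangleq\delta(X)\ge\delta(Y)$. The case $\delta=0$ is trivial, so let $\delta>0$. Put $A\triangleq\psi_\delta(X)=C(X)$ and $B\triangleq\psi_\delta(Y)$.

By (3), $\delta-\delta(Y)\le\|E\|_1/n$, so $0\preceq B-C(Y)\preceq(\|E\|_1/n)I$. The matrix $(\|E\|_1/n)I$ is an average of unitary conjugates of $|E|$. Hence

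$$\|B-C(Y)\|\le\|E\|.\tag{20}$$

Together with (3) for $f=\psi_\delta$, this proves the trace estimate in (18).

Both $X$ and $Y$ are bounded below by $-n\delta I$. Since

$$\psi_\delta(-n\delta)=\frac{2\delta}{\sqrt{n^2+4}+n}\ge\frac\delta{n+1},$$

we have $A,B\succeq\frac\delta{n+1}I$. Moreover, $X=A-\delta^2A^{-1}$ and $Y=B-\delta^2B^{-1}$. Consequently,

$$E=ax+xb,\qquad\text{where}\quad a\triangleq\delta^2A^{-1},\quad b\triangleq B,\quad x\triangleq(A-B)B^{-1}.$$

By (6), $A-B=xb=E-\sigma(\Delta)E$. Also $\|a\|_\infty\|b^{-1}\|_\infty\le(n+1)^2$. Applying (7) and (9) with $L=2\ln(n+1)$,

$$\|A-B\|\le\big(2+\kappa(L)\big)\|E\|\le\Big(\frac1\pi\ell(n)+4\Big)\|E\|.$$

With (20), this proves the first estimate in (18).

For (19), consider

$$\hat X\triangleq\begin{pmatrix}X&\delta I\\\delta I&0\end{pmatrix},\qquad\hat Y\triangleq\begin{pmatrix}Y&\delta I\\\delta I&0\end{pmatrix}.$$

The positive eigenvalue of $\begin{pmatrix}t&\delta\\\delta&0\end{pmatrix}$ is $\psi_\delta(t)$. Diagonalizing $X$, we see that the two diagonal blocks of $\hat X_+$ add up to $A$. Likewise, those of $\hat Y_+$ add up to $B$. Adding the diagonal blocks does not increase the trace norm, so $\|A-B\|_1\le\|\hat X_+-\hat Y_+\|_1$.

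Now $\|\hat X-\hat Y\|_1\le\varepsilon$ and $\operatorname{Tr}\hat X_++\operatorname{Tr}\hat Y_+\le2\nu+\varepsilon$. By (13), and (4) with $c=2\nu$,

$$\|A-B\|_1\le\varepsilon\Big(\frac{\ell(1/\varepsilon)+\ln(1+\ln2\nu)}\pi+6\Big).$$

Since $\ln(1+\ln2\nu)\le\nu$, (19) follows from (20). ∎

It remains to normalize the trace. Define

$$R_n\triangleq N\circ C,\qquad N(P)\triangleq\frac P{\max\{1,\operatorname{Tr}P\}}+\frac{(1-\operatorname{Tr}P)_+}nI.\tag{21}$$

This is a retraction onto $\mathscr D_n$.

*Proof of the upper bound in (17):* Let $P,Q\succeq0$ with $\operatorname{Tr}P\ge\operatorname{Tr}Q$, and let $\nu=\max\{1,\operatorname{Tr}P\}$. Then

$$N(Q)-Q/\nu\ \succeq\ \frac{(1-\operatorname{Tr}P)_+}nI\ =\ N(P)-P/\nu.$$

The difference of the two outer matrices is positive semidefinite, with trace $\operatorname{Tr}(P-Q)/\nu$. Hence

$$\|N(P)-N(Q)\|_1\le\frac{\|P-Q\|_1+|\operatorname{Tr}(P-Q)|}\nu.$$

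Apply this to $C(X)$ and $C(Y)$. From (18) we obtain $\omega_{R_n}(\varepsilon)\le\varepsilon(\frac1\pi\ell(n)+7)$. From (19) and the trace estimate in (18) we obtain $\omega_{R_n}(\varepsilon)\le\varepsilon(\frac1\pi\ell(1/\varepsilon)+10)$. ∎

### B. A lower bound for every retraction

We first make the retraction unitarily equivariant by the classical device of averaging over a compact group [20]. We then give the positive eigenvalues such large multiplicities that the retraction can hardly move them.

*Proof of the lower bound in (17):* Let $s\triangleq\min\{n,1/\varepsilon\}$. If $s<4$, the bound is negative. Otherwise choose $K\ge1$ with $4^K\le s<4^{K+1}$. Then

$$\ell(s)\le\ln\big((K+1)(1+\ln8)\big)\le H_K+1.13 .\tag{22}$$

Let $R$ be any retraction, and write $\omega\triangleq\omega_R(\varepsilon)$. Using Haar measure on the unitary group, define

$$\bar R(X)\triangleq\int V^*R(VXV^*)V\,dV.$$

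This is again a retraction. It satisfies $\omega_{\bar R}(\varepsilon)\le\omega$ and $\bar R(UXU^*)=U\bar R(X)U^*$ for every unitary $U$.

Let $a_k=2^{k-1}\varepsilon$ for $k\le K$, and choose $X\in\mathbb H_n$ with the following eigenvalues:

- each $a_k$, with multiplicity $2^K$;
- each $-a_k$, once;
- the number $1-2^K\sum_ka_k$, once;
- zero, in the remaining dimensions.

This is possible because $K(2^K+1)+1\le4^K\le n$. Since $2^K\sum_ka_k<4^K\varepsilon\le1$, we have $X_+\in\mathscr D_n$.

The matrix $G\triangleq\bar R(X)$ commutes with every unitary that commutes with $X$, so it is a function of $X$. It acts as a scalar $a_k+g_k$ on the eigenspace of $a_k$, and as a scalar $r_k\ge0$ on that of $-a_k$.

We have $\bar R(X_+)=X_+$ and $\|X-X_+\|_1<2^K\varepsilon$. Cutting the segment from $X$ to $X_+$ into $2^K$ equal pieces gives

$$2^K|g_k|\le\|G-X_+\|_1\le2^K\omega.$$

Thus $|g_k|\le\omega$ for all $k$. For the unitary $U$ of Lemma 5,

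$$\|UGU^*-G\|_1=\|\bar R(UXU^*)-\bar R(X)\|_1\le\omega.$$

Therefore (15) gives $(1+2/K)\,\omega\ge\varepsilon(H_K-6)/\pi$. Since $H_K\le K$, this implies $\omega\ge\varepsilon(H_K-8)/\pi$. By (22), $\omega\ge\varepsilon(\ell(s)/\pi-3)$. ∎

*Corollary 10:* On an infinite-dimensional Hilbert space, every retraction $R$ of the self-adjoint trace class onto the density operators satisfies $\omega_R(\varepsilon)\ge\varepsilon(\frac1\pi\ell(1/\varepsilon)-3)$. In particular, no such retraction is Lipschitz.

*Proof:* Let $P$ be a projection of rank $n\ge1/\varepsilon$. Identify $\mathbb H_n$ with the self-adjoint operators supported on $P$. The map $\rho\mapsto P\rho P+\operatorname{Tr}((I-P)\rho)\,P/n$ is a trace-norm contraction onto $\mathscr D_n$ that fixes $\mathscr D_n$. Compose it with $R|_{\mathbb H_n}$ and apply Theorem 8. ∎

*Remark 3 - Comparison of the two retractions:* By Theorems 7 and 8, the waterfilling projection is optimal up to $O(\varepsilon)$ when $\varepsilon\ge1/n$. For very small perturbations it is not, by Remark 2. The map $R_n$ is optimal up to $O(\varepsilon)$ at all scales, and it also needs only one eigendecomposition.

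## VI. CONCLUSIONS

We have determined the dimension-free trace-norm modulus of continuity of the absolute value, together with its leading constant. The upper bound holds in all unitarily invariant norms and in all von Neumann algebra preduals. We have also found the best stability that a map onto the density matrices can have. No such map is Lipschitz uniformly in the dimension, and the unavoidable loss is $\frac1\pi\ln\ln n+O(1)$. The additive constants have not been optimized, and the optimality of the leading constants is claimed only for the trace norm.

## APPENDIX A
## PROOF OF LEMMA 1

The operator $\sigma(\Delta)$ multiplies the entry $(i,j)$ by $a_i/(a_i+b_j)$, which proves (6). Since $e^{i\xi\Delta}T=a^{i\xi}Tb^{-i\xi}$ has the same norm as $T$,

$$f(u)=\int k(\xi)e^{i\xi u}d\xi\quad\Longrightarrow\quad\|f(\Delta)T\|\le\|k\|_{L^1}\|T\|.\tag{23}$$

The logistic density $\sigma'$ has Fourier transform $\pi\xi/\sinh\pi\xi$. Let $\chi(\xi)\triangleq\frac1L\int_L^{2L}e^{-i\xi v}dv$. The integrable function $\sigma-\sigma_L$ then has the form (23), with

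$$k(\xi)=\frac{1-\chi(\xi)}{2i\sinh\pi\xi}.$$

For $\xi>0$, we have $|1-\chi(\xi)|\le3L\xi/2$, $|\chi(\xi)|\le2/(L\xi)$ and $\sinh\pi\xi\ge\pi\xi$. Splitting the integral at $1/L$,

$$\|k\|_{L^1}=\int_0^\infty\frac{|1-\chi(\xi)|}{\sinh\pi\xi}\,d\xi\le\frac3{2\pi}+\frac1\pi\ln\coth\frac\pi{2L}+\frac2\pi\le\kappa(L),$$

where we used $\coth z\le1+1/z$. This proves (7).

Next, let

$$h(u)\triangleq\frac1{2\cosh(u/2)}=\int\frac{e^{i\xi u}}{2\cosh\pi\xi}\,d\xi.$$

The kernel of $h$, and of each translate of $h$, has $L^1$ norm $1/2$. Comparing entries shows that

$$\sigma(\Delta-v)(a^{1/2}yb^{1/2})=e^{-v/2}\,h(\Delta-v)(ay).$$

Applying (23) and averaging over $v\in[L,2L]$ gives (8).

Finally,

$$\sigma(\Delta-v)T=\int_0^\infty ae^{-ta}\,T\,e^{-te^vb}\,dt.$$

The norm of this integral is at most $e^{-v}\|a\|_\infty\|b^{-1}\|_\infty\|T\|$. Averaging over $v$ gives (9). ∎

## APPENDIX B
## PROOF OF COROLLARY 4

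*Step 1:* Suppose that the algebra $\mathcal M$ has a faithful normal tracial state $\tau$. Identify its predual with $L^1(\mathcal M,\tau)$, and let $\|\cdot\|$ be the $L^1$ norm.

For positive invertible $a,b\in\mathcal M$, left multiplication by $a$ and right multiplication by $b$ are commuting bounded positive operators on $L^2(\mathcal M,\tau)$. The identities used to prove (6)-(8) hold in their joint functional calculus. The integrals converge in $L^2$, hence in $L^1$. So (6)-(8) remain valid.

The series in Lemma 2 converge in operator norm, and polar factors in a finite algebra can be chosen unitary. The proofs of (10) and (2) therefore apply unchanged to elements of $\mathcal M$. Since $\mathcal M$ is dense in $L^1$ and $|\cdot|$ is continuous by (1), the corollary holds in this case.

*Step 2:* In general, cut $\mathcal M$ down by the join of the left and right supports of $\varphi$ and $\psi$. We may then assume that $\mathcal M$ has a faithful normal state. Haagerup's reduction theorem [21, Sec. 2] provides:

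- a von Neumann algebra $\mathcal R\supseteq\mathcal M$, with a faithful normal state $\rho$ and a faithful normal conditional expectation onto $\mathcal M$;
- increasing finite von Neumann subalgebras $\mathcal R_k\subseteq\mathcal R$ with weak\*-dense union, each the range of a $\rho$-preserving faithful normal conditional expectation $\Phi_k$.

Composition with a faithful normal conditional expectation is isometric on normal functionals. It also commutes with $|\cdot|$, by uniqueness of the polar decomposition. We may thus assume $\mathcal M=\mathcal R$. Each $\mathcal R_k$ is finite and $\sigma$-finite, so it has a faithful normal tracial state. Step 1 then proves the inequality for $\varphi\circ\Phi_k$ and $\psi\circ\Phi_k$.

The functionals $z\mapsto\rho(zy)$, with $y\in\bigcup_k\mathcal R_k$, are norm dense in the predual by the Hahn–Banach theorem. Each of them is fixed by composition with $\Phi_k$ for all large $k$. Hence $\varphi\circ\Phi_k\to\varphi$ and $\psi\circ\Phi_k\to\psi$ in norm, and (1) allows us to pass to the limit. ∎

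## APPENDIX C
## PROOF OF LEMMA 5

Let $Z$ be the $K\times K$ matrix with entries $Z_{ij}\triangleq1/\big(K(2^i+2^j)\big)$. It is a positive semidefinite Cauchy matrix, so $\|Z\|_1=\operatorname{Tr}Z<1/(2K)$. Define

$$\Theta\triangleq\sum_{i,j}Z_{ij}(e_if_j^*+f_je_i^*),\qquad U\triangleq e^{i\Theta}.$$

Then $\|\Theta\|_\infty<1/(2K)$. For every Hermitian $G$,

$$UGU^*-G=i\int_0^1e^{it\Theta}[\Theta,G]e^{-it\Theta}dt.$$

The integrand differs from $[\Theta,G]$ by at most $2t\|\Theta\|_\infty\|[\Theta,G]\|_1$ in trace norm. Consequently,

$$\Big(1-\frac1{2K}\Big)\|[\Theta,G]\|_1\le\|UGU^*-G\|_1\le\|[\Theta,G]\|_1.\tag{24}$$

The $K\times K$ matrix with entries $(a_i+a_j)Z_{ij}=\varepsilon/(2K)$ has trace norm $\varepsilon/2$. Hence $\|[\Theta,X]\|_1=\varepsilon$, and (24) gives $\|UXU^*-X\|_1\le\varepsilon$.

For $G$ as in the statement, $\|[\Theta,G]\|_1=2\|F\|_1$, where

$$F_{ij}=(a_i+g_i-r_j)Z_{ij}=(a_i+a_j)Z_{ij}+g_iZ_{ij}-(a_j+r_j)Z_{ij}.\tag{25}$$

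On the right of (25), the first matrix has trace norm $\varepsilon/2$, and the second has trace norm at most $\max_k|g_k|/(2K)$. Multiplying the third on the right by the contraction $\operatorname{Diag}(a_j/(a_j+r_j))$ turns it into $\frac\varepsilon{2K}\Gamma$, where $\Gamma_{ij}\triangleq2^j/(2^i+2^j)$. Its trace norm is therefore at least $\frac\varepsilon{2K}\|\Gamma\|_1$.

By Hilbert's inequality, the matrix with entries $1/(j-i)$ and zero diagonal has operator norm at most $\pi$. Pairing it with $\Gamma$,

$$\pi\|\Gamma\|_1\ge\sum_{d=1}^{K-1}\frac{K-d}d\Big(1-\frac2{2^d+1}\Big)\ge K(H_K-1-2\ln2).$$

Since $1+2\ln2+\pi<6$, we obtain

$$\|[\Theta,G]\|_1\ge\frac{H_K-6}\pi\,\varepsilon-\frac1K\max_k|g_k|.$$

Combining this with (24) and $(1+\frac1K)(1-\frac1{2K})\ge1$ proves (15). ∎
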